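\documentclass{amsart}

\usepackage{a4wide,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Sp{\mathbb{S}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\tJ{\tilde J}
\newcommand{\nks}{\ensuremath{\mathbb{S}^3\times\mathbb{S}^3}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Lagrangian circle bundles and graphs in $\mathbb{S}^3\times\mathbb{S}^3$]{Lagrangian circle bundles and Lagrangian graphs in the nearly K\"ahler $\mathbb{S}^3\times\mathbb{S}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

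\begin{abstract}
We consider Lagrangian submanifolds of the nearly K\"ahler $\nks$ for which the Jacobian of the first projection does not change sign, and prove that it vanishes either everywhere or nowhere. In the first case we describe the submanifold by an algebraic formula in a branched minimal surface in $\Sp^3$ and a meromorphic function. The description holds at every point, is global for complete submanifolds, and gives embedded circle bundles over surfaces of every genus. In the second case a compact submanifold is a graph. We construct Lagrangian graphs in infinitely many homology classes, and hence infinitely many new generalized Killing spinors on the round $\Sp^3$.
\end{abstract}
\maketitle

\section{Introduction}
An almost Hermitian manifold is nearly K\"ahler if its almost complex structure satisfies $(\tilde\nabla_XJ)X=0$ for all $X$. The theory goes back to Gray (\cite{Gray}). In dimension six, the simply connected homogeneous strict examples are $\Sp^6$, $\nks$, $\C P^3$ and the flag manifold of $\C^3$ (\cite{But}). A three-dimensional submanifold of such a space is Lagrangian if $J$ exchanges its tangent and normal spaces. It is then minimal and orientable (\cite{SS}).

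The first Lagrangian submanifolds of $\nks$ were found in \cite{SS} and \cite{MS}. The totally geodesic ones and those of constant curvature were determined in \cite{ZDHVW} and \cite{DVW}. Bekta\c s, Moruz, Van der Veken and Vrancken (\cite{BMVV}) then treated the Lagrangian immersions $f=(p,q):M\to\nks$ for which $p$ has nowhere maximal rank. They showed that $p(M)$ is a minimal surface and that, locally on an open dense subset, $f$ comes from one of three constructions. In each of them $q$ is the solution of a differential system, and two of them also require a solution of a nonlinear elliptic equation. In \cite{BMVV2} they reduced the Lagrangian immersions with a constant angle function to this case.

At the other extreme are the Lagrangian graphs. Moroianu and Semmelmann (\cite{MS}) identified them with the generalized Killing spinors of the round $\Sp^3$, and with its orthonormal frames of divergence-free vector fields. To our knowledge only four types of examples were known, all totally geodesic and with $|\deg q|\le1$. Partial classification results are given in \cite{MS} and \cite{FM}; see also \cite{Ueno}.

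In this paper we first strengthen the classification of \cite{BMVV} in three ways. It is enough to assume that the Jacobian of $p$ has \emph{one} zero near which it does not change sign (Theorem \ref{lewy}). The three constructions are replaced by the single formula
\[
\{(\varphi(z),q)\ :\ q\,\varphi(z)^{-1}N(z)\,q^{-1}=\gamma(z)\},
\]
where $\varphi$ is a branched minimal surface with unit normal $N$ and $\gamma$ is a meromorphic function, so nothing has to be integrated. Finally, the result holds at every point (Theorem \ref{local}), and globally if $M$ is complete (Theorem \ref{global}).

One might then expect these submanifolds and the totally geodesic ones to be the only compact examples for which the Jacobian does not change sign. We show that this is false: for every $d\ge2$ there is a Lagrangian graph with $|\deg q|=d^2$ (Theorem \ref{graphs}). Thus the known list of generalized Killing spinors on $\Sp^3$ is incomplete. These graphs have no constant angle function, so they are neither extrinsically homogeneous nor covered by \cite{BMVV} and \cite{BMVV2}; compare the question raised in \cite{Ana}. We do not classify all Lagrangian graphs.

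Several of our methods have predecessors. Theorem \ref{lewy} is modelled on the theorems of Lewy (\cite{Lewy}) and Gleason and Wolff (\cite{GW}) on Hessians of harmonic functions. For related computations with special Lagrangian graphs in flat space, see \cite{WY} and \cite{OY}. Ruled Lagrangian submanifolds of $\Sp^6$ are described by surfaces and holomorphic data in \cite{Lotay}, and a geodesic foliation is extended across a singular set in \cite{DKSV}. The proof of Theorem \ref{graphs} follows the continuity method for the Weyl problem (\cite{Nir}), with an estimate of Weyl--Pogorelov type. The results are collected in Section \ref{conclusion}.

\section{Preliminaries}\label{prelim}
We view $\Sp^3$ as the group of unit quaternions and $\Sp^2$ as the unit sphere of $\im\mathbb H=\R^3$, where $xy-yx=2x\times y$. Tangent vectors at $(p,q)$ are written as $X=(p\alpha,q\beta)$ with $\alpha,\beta\in\R^3$. The nearly K\"ahler structure and the almost product structure are
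\begin{gather*}
g(X,X)=\tfrac43\bigl(|\alpha|^2+|\beta|^2-\langle\alpha,\beta\rangle\bigr),\\
JX=\tfrac1{\sqrt3}\bigl(p(2\beta-\alpha),q(\beta-2\alpha)\bigr),\qquad PX=(p\beta,q\alpha).
\end{gather*}
Let $M$ be a connected three-manifold and $f=(p,q):M\to\nks$ an immersion. Put $\alpha=p^{-1}dp$ and $\beta=q^{-1}dq$. Then $f$ is Lagrangian if and only if
\begin{equation}\label{lag}
\langle\alpha(X),\beta(Y)\rangle=\langle\alpha(Y),\beta(X)\rangle\qquad\text{for all }X,Y.
\end{equation}
In that case $f$ is minimal, hence real analytic.

We use the following facts from \cite{DVW}; see also \cite[Section 2]{BMVV2}. One has $P|_{TM}=A+JB$, with $A$ and $B$ symmetric and commuting. At each point there is an orthonormal basis with
\[
AE_i=\cos(2\theta_i)E_i,\qquad BE_i=\sin(2\theta_i)E_i,\qquad JG(E_i,E_j)=\tfrac1{\sqrt3}\textstyle\sum_k\varepsilon_{ijk}E_k,
\]
where $G=\tilde\nabla J$. The angle functions $\theta_i$ are defined modulo $\pi$ and their sum is zero. If $M$ is totally geodesic, they are constant. Otherwise they are distinct on an open dense set. We work with $\psi_i=\theta_i-\frac\pi3$ and choose representatives with $\sum\psi_i=0$. Let $h$ be the second fundamental form. Then $h_{ij}^k=g(h(E_i,E_j),JE_k)$ is totally symmetric and trace-free, and with $\omega_{ij}^k=g(\nabla_{E_i}E_j,E_k)$,
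\begin{equation}\label{dpsi}
E_i(\psi_j)=-h_{jj}^i,\qquad \omega_{ij}^k=\tfrac{\sqrt3}6\varepsilon_{ijk}-h_{ij}^k\cot(\psi_j-\psi_k)\quad(j\ne k)
\end{equation}
wherever the angles are distinct. The Codazzi equation is
\begin{multline}\label{codazzi}
\nabla h(X,Y,Z)-\nabla h(Y,X,Z)\\
=\tfrac13\bigl(g(AY,Z)JBX-g(AX,Z)JBY-g(BY,Z)JAX+g(BX,Z)JAY\bigr).
\end{multline}

Define the Jacobian $\cJ$ by $p^*\mathrm{vol}_{\Sp^3}=\cJ\,\mathrm{vol}_M$. Since $(dp(X),0)=\frac12X-\frac1{2\sqrt3}(2PJX-JX)$, we have
\begin{equation}\label{sing}
\langle dp(E_i),dp(E_j)\rangle=\delta_{ij}\sin^2\psi_i,\qquad |\cJ|=|\sin\psi_1\sin\psi_2\sin\psi_3|.
\end{equation}

\begin{lemma}\label{rank}
The rank of $dp$ is never $1$. If $p$ is not constant, then $\mathcal Z=\{dp=0\}$ is an analytic set of dimension at most one.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{sing} and $\sum\psi_i=0$. Near a point of $\mathcal Z$, the submanifold is a graph over the second factor. So $p$, as a function of $q$, solves the minimal submanifold system, which is elliptic and analytic. Constant maps solve it too. If $\mathcal Z$ contained a piece of an analytic surface, $p$ would have the Cauchy data of a constant map along it, and would be constant.
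\end{proof}

\section{Results}\label{results}

\subsection{Circle bundles over minimal surfaces in $\Sp^3$}
Let $\Sigma$ be a connected Riemann surface with complex structure $\tJ$, and let $\varphi:\Sigma\to\Sp^3$ be a conformal immersion. We choose the unit normal $N$ so that $\nu=\varphi^{-1}N:\Sigma\to\Sp^2$ satisfies $\varphi^{-1}d\varphi(\tJ X)=\nu\times\varphi^{-1}d\varphi(X)$.

We also allow branched minimal immersions, that is, non-constant weakly conformal harmonic maps. For these, $\varphi_z$ is a holomorphic section of $\varphi^*T\Sp^3\otimes\C$, so near $z=0$ it is $z^{m-1}$ times a smooth section without zeros. Hence $N$ and $\nu$ are smooth across the branch points, and $|\varphi(z)-\varphi(0)|$ is comparable to $|z|^m$.

A map $\gamma:\Sigma\to\Sp^2$ is called \emph{meromorphic} if $d\gamma(\tJ X)=-\gamma\times d\gamma(X)$. After a suitably oriented stereographic projection this is the usual notion. Constant maps are included. For any smooth $\gamma$, put
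\begin{equation}\label{bundle}
L(\varphi,\gamma)=\{(z,q)\in\Sigma\times\Sp^3: q\,\nu(z)\,q^{-1}=\gamma(z)\},\qquad F(z,q)=(\varphi(z),q).
\end{equation}
This is a principal circle bundle over $\Sigma$ for the action $q\mapsto qe^{t\nu(z)}$. If $\varphi$ is a branched minimal immersion and $\gamma$ is meromorphic, we call $(\varphi,\gamma)$ a \emph{minimal pair}. It is \emph{regular} if $|d\gamma|\ne|dN|$ at every branch point of $\varphi$.

\begin{proposition}\label{construction}
If $\varphi$ is a conformal immersion and $\gamma$ is smooth, then $F$ is an immersion. It is Lagrangian on an open subset if and only if $(\varphi,\gamma)$ is a minimal pair on the projection of that subset. For an arbitrary minimal pair, $F$ is Lagrangian wherever it is an immersion, and it is an immersion everywhere if and only if the pair is regular.
\end{proposition}
\begin{proof}
On $L(\varphi,\gamma)$ we have $q^{-1}d\gamma\,q=d\nu+2\beta\times\nu$ and $d\nu=\varphi^{-1}dN-\alpha\times\nu$. Therefore
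\begin{equation}\label{Theta}
\Theta:=q^{-1}d\gamma\,q-\varphi^{-1}dN=(2\beta-\alpha)\times\nu,\qquad
\beta=\tfrac12\alpha+\tfrac12\nu\times\Theta+\langle\beta,\nu\rangle\nu .
\end{equation}
The generator of the circle action has $\alpha=0$ and $\beta=\nu$. So $F$ is an immersion where $\varphi$ is, and \eqref{lag} holds if one of the vectors is this generator.

Use $\alpha$ to regard $\Theta$ as an endomorphism of $\nu^\perp$. If $|\alpha(X)|=1$ and $\alpha(Y)=\nu\times\alpha(X)$, then \eqref{Theta} gives
\[
\langle\alpha(X),\beta(Y)\rangle-\langle\alpha(Y),\beta(X)\rangle=-\tfrac12\tr\Theta .
\]
The trace of $-\varphi^{-1}dN$ is twice the mean curvature. Replacing $q$ by $qe^{t\nu}$ composes $q^{-1}d\gamma\,q$ with the rotation through $-2t$. The functions $1,\cos2t,\sin2t$ are linearly independent on any interval. So $\tr\Theta$ vanishes on an arc of a fibre if and only if both the mean curvature and the complex linear part of $q^{-1}d\gamma\,q$ vanish. This proves the equivalence.

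For a minimal pair, \eqref{lag} holds everywhere by continuity, and both terms of $\Theta$ are complex antilinear. Along the fibre over a branch point, $\alpha=0$ and $\Theta=(ae^{-2it}-b)\,d\bar z$, where $a$ and $b$ represent $d\gamma$ and $dN$. By \eqref{Theta}, $F$ is an immersion along the whole fibre if and only if $|a|\ne|b|$.
\end{proof}

\begin{remark}
If $\varphi$ is not totally geodesic, a constant $\gamma$ gives the exceptional example of \cite{BMVV}. Where $d\gamma\ne0$, the function $\mu$ defined by $e^\mu|dz|^2=2\langle d\gamma,d\gamma\rangle$ solves the Liouville equation $\Delta\mu=-e^\mu$ which appears there.
\end{remark}

\subsection{The zeros of the Jacobian}

\begin{lemma}\label{laplace}
Where the angle functions are distinct,
\begin{equation}\label{lap}
\Delta\psi_i=\sum_{j\neq i}2\cot(\psi_i-\psi_j)\sum_k(h_{ij}^k)^2+\tfrac23\sin(3\psi_i)\cos(\psi_{i+1}-\psi_{i+2}),
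\end{equation}
with indices modulo $3$. If moreover $\cJ\ne0$, then $\Delta\log|\cJ|\le6$.
\end{lemma}
\begin{proof}
The cubic form $\mathcal C=g(h(\cdot,\cdot),J\cdot)$ satisfies
\[
(\nabla_X\mathcal C)(Y,Z,W)=g(\nabla h(X,Y,Z),JW)+g(h(Y,Z),G(X,W)).
\]
We apply \eqref{codazzi} to $E_k,E_i,E_i$, take the product with $JE_k$ and sum over $k$. The terms with $G$ drop out, since $h_{ij}^k$ is symmetric and $\varepsilon_{ijk}$ is skew. As $\mathcal C$ is trace-free,
\[
\sum_k(\nabla_{E_k}\mathcal C)(E_i,E_i,E_k)=\tfrac13\sum_k\sin2(\psi_k-\psi_i)=-\tfrac23\sin(3\psi_i)\cos(\psi_{i+1}-\psi_{i+2}).
\]
By \eqref{dpsi}, $d\psi_i=-\mathcal C(E_i,E_i,\cdot)$. Hence
$\Delta\psi_i=-\sum_k(\nabla_{E_k}\mathcal C)(E_i,E_i,E_k)-2\sum_{j,k}\omega_{ki}^jh_{ij}^k$, and inserting \eqref{dpsi} gives \eqref{lap}.

Put $c_i=\cot\psi_i$. Then $(c_j-c_i)\cot(\psi_i-\psi_j)=1+c_ic_j$ and $|c_i\sin3\psi_i|\le3$. So
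\[
\Delta\log|\cJ|=\sum_i\bigl(c_i\Delta\psi_i-(1+c_i^2)|\nabla\psi_i|^2\bigr)\le6-\sum_{i,j,k}(1+c_ic_j)(h_{ij}^k)^2 .
\]
Using $c_1c_2+c_2c_3+c_3c_1=1$ and $h_{ii}^i=-h_{jj}^i-h_{kk}^i$, the last sum equals
\[
8(h_{12}^3)^2+\sum_{(i,j,k)\text{ cyclic}}\Bigl(4(h_{jj}^i)^2+4(h_{kk}^i)^2+\bigl((c_i+c_j)h_{jj}^i+(c_i+c_k)h_{kk}^i\bigr)^2\Bigr)\ge0.\qedhere
\]
\end{proof}

\begin{theorem}\label{lewy}
Let $f=(p,q):M\to\nks$ be a Lagrangian immersion. If $\cJ$ vanishes at a point $x_0$ and does not change sign on a neighbourhood $U$ of $x_0$, then $\cJ\equiv0$.
\end{theorem}
\begin{proof}
The claim is clear if $M$ is totally geodesic. So we assume that the angles are distinct on a dense set and, for a contradiction, that $\cJ\not\equiv0$. By analyticity, $\cJ$ vanishes on no open set.

Where $\psi_1$ differs from the other two angles, put $b_j=\cot(\psi_1-\psi_j)$ for $j=2,3$, and
\[
\chi=|h(E_1,\cdot)|\big/\min_{j=2,3}|\sin(\psi_1-\psi_j)|.
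\]
For $i=1$, the terms of \eqref{lap} containing $h$ can be written as
\[
2b_2(h_{11}^2)^2+2b_3(h_{11}^3)^2-(b_2-b_3)(h_{12}^2-h_{13}^3)h_{11}^1
+(b_2+b_3)\bigl((h_{12}^2)^2+(h_{13}^3)^2+2(h_{12}^3)^2\bigr).
\]
Here $h_{11}^k=-E_k(\psi_1)$ and $b_2+b_3=\sin(3\psi_1)/(\sin(\psi_1-\psi_2)\sin(\psi_1-\psi_3))$. Therefore
\begin{equation}\label{ineq}
|\Delta\psi_1|\le C\bigl(\chi|\nabla\psi_1|+(1+\chi^2)|\psi_1|\bigr).
\end{equation}
We now exclude three kinds of zeros of $\cJ$ in $U$.

\emph{Points of rank two.} At such a point $\psi_1=0$, say, and $\sin\psi_2\sin\psi_3\ne0$. Nearby, $\psi_1$ is analytic, $\chi$ is bounded, and $\cJ$ is the product of $\psi_1$ and an analytic function without zeros. So $\psi_1$ does not change sign. By \eqref{ineq} and the strong maximum principle it vanishes on an open set, a contradiction. Hence all zeros of $\cJ$ in $U$ belong to $\mathcal Z$.

\emph{Arcs in $\mathcal Z$.} Suppose that $\mathcal Z\cap U$ has dimension one. Near $\mathcal Z$, let $\Psi=\frac1{2i}\log(e^{-2\pi i/3}(A+iB))$. This is an analytic, real, symmetric, trace-free endomorphism with eigenvalues $\psi_i$ and zero set $\mathcal Z$. By \eqref{dpsi},
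\begin{equation}\label{dPsi}
\nabla\Psi=-\mathcal C+O(|\Psi|).
\end{equation}
Choose a point near which $\mathcal Z$ is a regular arc along which $\Psi$ vanishes to a constant order $m\ge1$. Take Fermi coordinates $(x_1,x_2,x_3)$ along the arc, and put $\zeta=x_1+ix_2$ and $r=|\zeta|$. Then $\Psi=\Psi^0+O(r^{m+1})$, where $\Psi^0\ne0$ is a homogeneous polynomial of degree $m$ in $x_1,x_2$ with coefficients depending on $x_3$.

We have $\nabla_{\partial_3}\Psi=O(r^m)$, so \eqref{dPsi} gives $h(\partial_3,\cdot)=O(r^m)$ and $h=O(r^{m-1})$. Compare the terms of degree $m-1$ in \eqref{dPsi} and use the symmetry of $\mathcal C$. We find that $\Psi^0_{3j}=0$ and that $\Psi^0_{11}-i\Psi^0_{12}$ is holomorphic in $\zeta$. It therefore equals $\lambda(x_3)\zeta^m$ with $\lambda\neq0$. With a suitable numbering,
\[
\psi_1=O(r^{m+1}),\qquad\psi_{2,3}=\pm|\lambda|r^m+O(r^{m+1}),\qquad E_1=\pm\partial_3+O(r).
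\]
Thus $h(E_1,\cdot)=O(r^m)$, and $\chi$ is bounded. Take a small open ball in $U\setminus\mathcal Z$ which touches the arc. On it, $|\psi_1|$ is positive and satisfies \eqref{ineq}, and it vanishes to second order at the point of contact. This contradicts Hopf's boundary lemma.

\emph{Isolated zeros.} By Lemma \ref{rank}, $x_0$ must now be an isolated zero of $\cJ$. Let $r$ be the distance to $x_0$. By Lemma \ref{laplace}, $v=-\log|\cJ|+2r^2$ is subharmonic on a small punctured ball. By the \L ojasiewicz inequality, $v=O(|\log r|)=o(1/r)$. Comparison with arbitrarily small multiples of the Green function shows that $v$ is bounded above. This contradicts $\cJ(x_0)=0$.
\end{proof}

\subsection{From the Lagrangian immersion to the minimal pair}

\begin{theorem}\label{local}
Let $f=(p,q):M\to\nks$ be a Lagrangian immersion such that $p$ is not constant and has nowhere maximal rank. Then every point $x_0\in M$ has a neighbourhood which can be identified with an open subset of $L(\varphi,\gamma)$, for some minimal pair, in such a way that $f=F$.
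\end{theorem}
\begin{proof}
By Lemma \ref{rank} there are two cases.

\smallskip
\noindent\textbf{Case 1. The rank of $dp$ at $x_0$ is two.}
Locally $p=\varphi\circ\pi$, where $\pi$ is a submersion onto a disc with connected fibres and $\varphi$ is an immersion. If $X\ne0$ is tangent to a fibre, \eqref{lag} shows that $\beta(X)$ is a non-zero multiple of $\nu$. So $q$ maps each fibre to an arc of a great circle $t\mapsto q_0e^{t\nu}$, and $\gamma=q\nu q^{-1}$ is constant on the fibres. The map $(\pi,q)$ is a local diffeomorphism into $L(\varphi,\gamma)$, and Proposition \ref{construction} shows that $(\varphi,\gamma)$ is a minimal pair.

\smallskip
\noindent\textbf{Case 2. The point $x_0$ belongs to $\mathcal Z$.}
We use $q$ to identify a neighbourhood of $x_0$ with a small ball $U\subset\Sp^3$ centred at $x_0$. After a left translation, $x_0=1$. By a \emph{chord} we mean the intersection of $U$ with a great circle.

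We first extend $\ker dp$ continuously. Near a point of $U\setminus\mathcal Z$, Case 1 gives $p(q_0(z)e^{t\nu(z)})=\varphi(z)$. By analyticity in $t$, this persists along the whole chords. Hence the chord tangent to $\ker dp$ at that point avoids $\mathcal Z$ and is everywhere tangent to $\ker dp$. Call such a chord a leaf.

Consider a limit of leaves which passes through a point $x\in\mathcal Z$. It lies in $\mathcal Z$, since otherwise it would be tangent to $\ker dp$ at a point of rank two, and would be a leaf. Locally, $\mathcal Z$ is a finite union of points and arcs, so only finitely many limit directions occur at $x$. The set of limit directions is also connected, because the complement of $\mathcal Z$ in any small ball about $x$ is connected. So there is exactly one limit direction.

It follows that $\ker dp$ extends to a continuous line field on $U$, and that $U$ is a disjoint union of chords tangent to it. After shrinking $U$, the set $\mathcal Z$ is the chord through $x_0$. Write the line field as $\R q\nu$, with $\nu:U\to\Sp^2$ continuous. Then $p$, $\nu$ and $\gamma=q\nu q^{-1}$ are constant on these chords.

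Next we construct the minimal pair. Let $D$ be a small totally geodesic disc through $x_0$, orthogonal to $\mathcal Z$. It is transversal to the line field and meets each of its chords at most once. The map $\varphi=p|_D$ is a minimal immersion away from $x_0$. By \eqref{sing}, the two non-zero singular values of $dp$ are equal. So the conformal structure induced on $D\setminus\{x_0\}$ is quasiconformally equivalent to the standard one, and is that of a punctured disc $0<|z|<1$, with $z\to0$ at $x_0$. We orient it so that $N=\varphi\nu$.

The harmonic map $\varphi$ has finite energy, so it extends smoothly to $z=0$ by the removable singularity theorem (\cite{SU}). The map $\gamma$ is continuous, so it extends meromorphically. We obtain a minimal pair on the disc. Let $q_0$ be a smooth section of $L(\varphi,\gamma)$ with $q_0(0)=1$, and put $\Phi(z,t)=q_0(z)e^{t\nu(z)}$. Near the origin, $\Phi$ is smooth and injective, and $p\circ\Phi=\varphi$. It remains to prove that $d\Phi$ is invertible at the origin.

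Put $\nu_0=\nu(0)=\gamma(0)$, and identify $\nu_0^\perp$ with $\C$ so that $\nu_0\times$ is multiplication by $i$. Let $w(q)\in\C$ be the component of $q\nu_0q^{-1}$ in $\nu_0^\perp$. Near $x_0$, this is a submersion with zero set $\mathcal Z$, and so $|p-p(x_0)|\le C|w|^2$. Let $m$ be the order of vanishing of $\varphi-\varphi(0)$. Let $r\le\infty$ be the smaller of the orders of $\gamma-\gamma(0)$ and $N-N(0)$. The identity
\[
\Phi\nu_0\Phi^{-1}=\gamma-\Phi(\nu-\nu_0)\Phi^{-1}
\]
gives $w\circ\Phi=O(|z|^{\min(r,m)})$. Hence $m\ge2\min(r,m)$, and so $r<m$.

Now $\nu-\nu_0=\varphi(0)^{-1}(N-N(0))+O(|z|^m)$, and $d\gamma$ and $\varphi^{-1}dN$ are complex antilinear. So the terms of degree $r$ in $\gamma$ and $\nu$ are $a\bar z^r$ and $b\bar z^r$, with $(a,b)\ne(0,0)$. Thus
\[
w(\Phi(z,t))=c(t)\bar z^r+O(|z|^{r+1}),\qquad c(t)=a-e^{2it}b .
\]
The zeros of $c$ are isolated. If $c(t)\ne0$, the local degree of $\Phi$ at $(0,t)$ is $\pm r$. Since $\Phi$ is injective, $r=1$, and $\Phi$ is a local diffeomorphism at these points. Therefore $p-p(x_0)$ vanishes to order $m$ on a dense subset of $\mathcal Z$ near $x_0$. By continuity of its derivatives, $|p-p(x_0)|\le C|w|^m$ near $x_0$. Evaluating at $\Phi(z,0)$ gives $|z|\le C|w(\Phi(z,0))|$. Hence $c(0)\ne0$, as required.
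\end{proof}

\begin{theorem}\label{global}
In the situation of Theorem \ref{local}, assume that $M$ is complete. After passing to a double cover of $M$ if necessary, there are a regular minimal pair $(\varphi,\gamma)$ and a covering map $\varpi:M\to L(\varphi,\gamma)$ such that $f=F\circ\varpi$.
\end{theorem}
\begin{proof}
By Theorem \ref{local}, $\ker dp$ extends from $M\setminus\mathcal Z$ to a smooth line field on $M$. We orient it, passing to a double cover if necessary. Then $\nu$ is globally defined, and there is a vector field $V$ with $df(V)=(0,q\nu)$. It has constant length, so it has a complete flow $\phi_t$, and $f\circ\phi_t=(p,qe^{t\nu})$.

In particular $f\circ\phi_{2\pi}=f$, so $\phi_{2\pi}$ is an isometry. Suppose that a power of it maps a point $x$ into a neighbourhood of $x$ on which $f$ is injective. Then it fixes $x$ and acts trivially on $T_xM$, so it is the identity. Hence the group generated by $\phi_{2\pi}$ acts freely and properly discontinuously. On the quotient $M_0$, the flow is a circle action. It is free because $t\mapsto qe^{t\nu}$ is injective modulo $2\pi$.

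So $\Sigma=M_0/\Sp^1$ is a smooth surface, to which $p$, $\nu$ and $q\nu q^{-1}$ descend. The discs of Theorem \ref{local} give charts on $\Sigma$. The transition maps are holomorphic away from the branch points, hence everywhere. We obtain a minimal pair $(\varphi,\gamma)$ on $\Sigma$, and $x\mapsto([x],q(x))$ is an isomorphism of principal bundles $M_0\to L(\varphi,\gamma)$. Since $f$ is an immersion, the pair is regular by Proposition \ref{construction}.
\end{proof}

\subsection{The construction of Lagrangian graphs}
We use the following result of \cite[Sections 2--4]{MS}. The graph of $q:\Sp^3\to\Sp^3$ is Lagrangian if and only if the three vector fields
\begin{equation}\label{frameq}
p\longmapsto p\,q(p)^{-1}x\,q(p),\qquad x=i,j,k,
\end{equation}
are divergence-free. Up to an overall sign, every orthonormal frame on the round $\Sp^3$ has the form \eqref{frameq}. The divergence-free oriented orthonormal frames correspond to the unit generalized Killing spinors, up to sign.

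\begin{theorem}\label{graphs}
For every integer $d\ge2$ there is a smooth map $q:\Sp^3\to\Sp^3$ with $|\deg q|=d^2$ whose graph is Lagrangian.
\end{theorem}

We fix $d$. We will write down a divergence-free orthonormal frame for a special metric on $\Sp^3$, and then deform that metric to the round one.

\subsubsection{\textbf{A family of metrics}}
On $\Sp^3\subset\C^2$ we use the coordinates
\[
(z,w)=\bigl(\cos s\,e^{i(t-\theta/2)},\ \sin s\,e^{i(t+\theta/2)}\bigr),\qquad0\le s\le\tfrac\pi2 .
\]
Then $\partial_t$ generates the Hopf action, and $(s,\theta)$ are polar coordinates on the quotient sphere $S$. Let $y=y(s)$ be a smooth positive function on $S$ with $y(\frac\pi2-s)=y(s)$ and $y(0)=\frac12$, and let $\ell>0$ be a constant. Put $\rho=y\sin2s$ and
\[
g_{y,\ell}=ds^2+\rho^2d\theta^2+\ell^2(dt-y\cos2s\,d\theta)^2 .
\]
Since $y-\frac12$ is a smooth multiple of $\sin^22s$, this is a smooth metric. It is the round metric for $y=\frac12$ and $\ell=1$.

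The field $K=\partial_t/\ell$ is a unit Killing field, and $S$ has Gauss curvature $\kappa=-\rho''/\rho$. For horizontal $X$ we write $\tJ X=K\times X$. Then $\nabla_XK=\tau\tJ X$, where $2\tau=\pm\ell(y\cos2s)'/\rho$, and the scalar curvature of $g_{y,\ell}$ is $2\kappa-2\tau^2$. We put
\[
a=2d/\ell,\qquad b=2a\tau=\pm2d\,(y\cos2s)'/\rho,
\]
and call the metric \emph{admissible} if $\kappa+a^2>|b|$ everywhere.

The round metric is admissible, since $4+4d^2>4d$. Moreover, $\kappa$ and $b$ do not depend on $\ell$. So any two admissible metrics are joined by a path of admissible metrics: make $\ell$ small, interpolate $y$ linearly, and increase $\ell$ again.

\subsubsection{\textbf{An explicit frame}}
Define $\eta(s)\in[0,\frac\pi2]$ and $\rho=y\sin2s$ by
\begin{equation}\label{start}
\tan\eta=\tan^ds,\qquad\rho\sin2\eta=(d+1)\int_0^s\cos2r\,\sin2\eta(r)\,dr .
\end{equation}
Near $s=0$, $\sin2\eta$ is $s^d$ times a smooth, even, positive function. The integrand is odd about $\frac\pi4$ and positive on $(0,\frac\pi4)$. Hence $y$ has the required properties. We take $\ell=1$ and call the resulting metric $g_0$.

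\begin{lemma}\label{admissible}
The metric $g_0$ is admissible.
\end{lemma}
\begin{proof}
By symmetry and continuity it suffices to find a positive lower bound for $\kappa+a^2-|b|$ on $0<s\le\frac\pi4$. Put $\lambda=\cos2\eta$ and $x=\cos2s$, so that $\lambda\ge x\ge0$. We have $\eta'=d\cdot\sin2\eta/\sin2s$. Therefore
\[
(\tfrac12\sin2s\sin2\eta)'=(x+d\lambda)\sin2\eta\ge(d+1)x\sin2\eta,
\]
which gives $y\le\frac12$. From \eqref{start} we also get
\[
\rho'=(d+1)x-2d\lambda y,\qquad y'\sin2s=(d+1)x-2y(d\lambda+x),\qquad\lambda'\sin2s=-2d(1-\lambda^2).
\]
Substituting these, we find for either choice of sign
\begin{multline*}
\sin2s\,\bigl(-\rho''+4d^2\rho\mp2d(yx)'\bigr)\\
=2(d+1\pm2dy)\sin^22s+2dx(\lambda\mp x)(d+1-2y\pm2dy)\ \ge\ 2\sin^22s .
\end{multline*}
Hence $\kappa+a^2-|b|\ge2/y\ge4$.
\end{proof}

Since $g_0=ds^2+\sin^22s\,dt^2+(y\,d\theta-\cos2s\,dt)^2$, the fields
\[
n=\frac{\partial_\theta}y,\qquad U_1=\partial_s,\qquad U_2=\frac{\partial_t+\cos2s\;n}{\sin2s}
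\]
are orthonormal. Put $W=ie^{i(d+1)\theta}(U_1+iU_2)$, and define an orthonormal frame $e^0=(e_1,e_2,e_3)$ by
\begin{equation}\label{e0}
\begin{aligned}
e_1&=\cos2\eta\;n+\sin2\eta\,\re W,\\
e_2+ie_3&=e^{-2idt}\bigl(-\sin2\eta\;n+\cos^2\!\eta\;W-\sin^2\!\eta\;\overline W\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{explicit}
The frame $e^0$ is smooth on $\Sp^3$ and divergence-free for $g_0$. Up to sign, it is homotopic through frames to a frame \eqref{frameq} with $|\deg q|=d^2$.
\end{lemma}
\begin{proof}
Put $W_0=e^{i\theta}(U_1+iU_2)$. For $y=\frac12$ and $p=z+wj$, the frame $(n,\re W_0,\im W_0)$ is $(-pi,pj,pk)$. For general $y$, the field $W_0$ changes by a smooth multiple of $e^{i\theta}\sin2s\,\partial_\theta=2\bar zw\,\partial_\theta$. So this frame is smooth, and it depends continuously on $y$. With $(\hat z,\hat w)=(z^d,w^d)/|(z^d,w^d)|$, formula \eqref{e0} reads
\[
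e_1=(|\hat z|^2-|\hat w|^2)n+2\re(\bar{\hat z}\hat w\,iW_0),\qquad
e_2+ie_3=-2\bar{\hat z}\bar{\hat w}\,n+\bar{\hat z}^2\,iW_0-\bar{\hat w}^2\,\overline{iW_0}.
\]
Up to constant orthogonal matrices, the change of frame is the double covering $\Sp^3\to SO(3)$ evaluated at $(\hat z,\hat w)$. The map $(z,w)\mapsto(\hat z,\hat w)$ is smooth and has degree $d^2$. This proves the smoothness and the last claim.

The volume density in the coordinates $(s,t,\theta)$ is $\rho$. So the multiples of $n$ in \eqref{e0} are divergence-free. A field $r(s)e^{ikt}W$ is divergence-free if and only if
\[
(\log\rho r)'=\frac k{\sin2s}+\frac{(d+1)\cos2s}\rho .
\]
For $(r,k)=(\sin2\eta,0)$ this is \eqref{start}. Since $(\log\tan\eta)'=2d/\sin2s$, it then holds for $(\cos^2\eta,-2d)$ and $(\sin^2\eta,2d)$ as well. Up to conjugation, these are all the remaining terms of \eqref{e0}.
\end{proof}

We orient $\Sp^3$ by $e^0$. Let $\Gamma$ be the group generated by the Hopf action and by
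\[
\sigma_1:(s,t,\theta)\mapsto(s,-t,-\theta),\qquad\sigma_2:(s,t,\theta)\mapsto(\tfrac\pi2-s,-t,\theta).
\]
These two maps send $(z,w)$ to $(\bar z,\bar w)$ and $(\bar w,\bar z)$. The group $\Gamma$ acts by orientation preserving isometries of every $g_{y,\ell}$, and $\sigma_1,\sigma_2$ reverse $K$. By \eqref{e0}, the frame $e=e^0$ satisfies
\begin{equation}\label{equiv}
[K,e_i]=a\,e_1\times e_i,\qquad\sigma_{1*}e=(-e_1,-e_2,e_3),\qquad\sigma_{2*}e=(-e_1,e_2,-e_3).
\end{equation}
By a \emph{solution} for an admissible metric we mean a divergence-free oriented orthonormal frame of class $C^{2,1/2}$ which satisfies \eqref{equiv}.

\subsubsection{\textbf{The equations on the quotient sphere}}
For any oriented orthonormal frame $e$, define the endomorphism $\cA$ by $\nabla_Xe_i=\cA X\times e_i$. Then
\[
\cE(e):=\sum_i(\dv e_i)e_i=\sum_ke_k\times\cA e_k ,
\]
so the frame is divergence-free if and only if $\cA$ is symmetric. The curvature operator $R(X,Y)$ is the cross product with $(\nabla_X\cA)Y-(\nabla_Y\cA)X-\cA X\times\cA Y$; compare \cite{FM}. Taking the trace gives, for every such frame,
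\begin{equation}\label{divE}
\dv\cE(e)=\tfrac12\bigl((\tr\cA)^2-\tr\cA^2\bigr)-(\kappa-\tau^2).
\end{equation}

Now let $e$ be a solution. By \eqref{equiv}, $e_1$ and $\cA$ are invariant under the flow of $K$, and $\cA K=ae_1+\tau K$. Write
\[
e_1=cK+\tJ T,\qquad\cB=\cA^{h}+(ac+\tau)\,\mathrm{Id},\qquad\cB^*=(\tr\cB)\,\mathrm{Id}-\cB=\tJ\cB\tJ^{-1},
\]
where $T$ is horizontal and $\cA^h$ is the horizontal block of $\cA$. Then $c$, $T$ and $\cB$ descend to $S$, and $c^2+|T|^2=1$. In equations on $S$, the symbol $\nabla$ denotes the connection of $S$. The horizontal and vertical parts of $\nabla_Xe_1=\cA X\times e_1$ are
\begin{equation}\label{Tc}
\nabla_XT=-c\,\cB X+a\bigl(X-\langle T,X\rangle T\bigr),\qquad\nabla c=\cB T-acT .
\end{equation}
The first term on the right of \eqref{divE} equals $\det\cB-(ac+\tau)^2-a^2|T|^2$. So \eqref{divE} becomes
\begin{equation}\label{gauss}
\det\cB=\kappa+a^2+bc .
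\end{equation}
By admissibility, $\cB$ is definite.

Let $X$ be a unit vector and $Y=\tJ X$. The Ricci identity for $T$, together with \eqref{Tc}, gives $c\,((\nabla_X\cB)Y-(\nabla_Y\cB)X)=(\kappa+a^2-\det\cB)\tJ T$. At a zero of $c$ we have $\nabla c=\cB T\ne0$, so $c\neq0$ on a dense set. Hence
\begin{equation}\label{cod}
(\nabla_X\cB)Y-(\nabla_Y\cB)X=-b\,\tJ T .
\end{equation}

\begin{lemma}\label{estimate}
Solutions are smooth. Along a compact path of admissible metrics, they are uniformly bounded in every $C^k$ norm.
\end{lemma}
\begin{proof}
The system \eqref{Tc}--\eqref{cod} is unchanged if $(\cB,c,b)$ is replaced by $(-\cB,-c,-b)$. So we may assume $\cB>0$.

Take an isothermal coordinate $\zeta$ and the associated orthonormal frame. Put $Q=\frac12(\cB_{11}-\cB_{22})-i\cB_{12}$ and $H=\tr\cB$. By \eqref{gauss}, $H=2\sqrt{\kappa+a^2+bc+|Q|^2}$. Equation \eqref{cod} takes the form
\begin{equation}\label{beltrami}
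Q_{\bar\zeta}=H^{-1}\bigl(\bar Q\,Q_\zeta+Q\,\overline{Q_{\bar\zeta}}\bigr)+\mathcal R,
\end{equation}
where, by \eqref{Tc}, $\mathcal R$ is a smooth function of $\zeta,Q,T,c$. This system is elliptic because $2|Q|<H$. The derivatives of $e$ are expressed by $e$ and $\cB$, so Schauder theory shows inductively that $e$ is smooth.

Suppose that $H$ is uniformly bounded. Then $|Q_{\bar\zeta}|\le k_0|Q_\zeta|+C$, with uniform constants $k_0<1$ and $C$. Bounded maps satisfying such an inequality have a uniform interior H\"older bound (\cite[Section 12.1]{GT}). Schauder estimates for \eqref{beltrami} then bound all derivatives. So it remains to bound $H$.

Let $\Box=\tr(\cB^*\nabla^2\,\cdot\,)$. By \eqref{Tc}, $\nabla T$ is symmetric, so $aT=\nabla\log u$ for a function $u$ on $S$ with $\min u=1$. As $|T|\le1$, both $u$ and $|\nabla u|$ are uniformly bounded. Moreover $\nabla^2u=a^2u\,\mathrm{Id}-auc\,\cB$. Hence, wherever $H$ is large,
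\begin{equation}\label{boxu}
\Box u=u\,(a^2H-2ac\det\cB)\ge\tfrac12a^2H .
\end{equation}
By \eqref{gauss}, $H$ is bounded away from zero. By \eqref{Tc}, $\nabla T$ and $\nabla c$ are $O(H)$. From \eqref{cod} we get $\dv\cB=\nabla H+O(1)$ and, after commuting derivatives, $\Delta\cB=\nabla^2H+O(H)$. Then \eqref{Tc} and \eqref{gauss} give $\Delta\det\cB=b\langle\nabla H,T\rangle+O(H^2)$. Applying $\Delta$ to $2\det\cB=H^2-|\cB|^2$, we conclude that
\begin{equation}\label{boxH}
\Box H\ge|\nabla\cB|^2-|\nabla H|^2-C|\nabla H|-CH^2 .
\end{equation}

Let $\Lambda$ be a large number; the constants below do not depend on it. Consider a maximum point of $\log H+\Lambda u$, and suppose that $H\ge\Lambda$ there. At this point $|\nabla H|\le C\Lambda H$. Diagonalise $\cB$, with eigenvalues $k_1\ge k_2$, so that $k_2\le C/H$ and $k_1-k_2\ge H/2$. Differentiating the determinant gives
\[
(k_1-k_2)\nabla_j\cB_{22}=\nabla_j\det\cB-k_2\nabla_jH=O(H).
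\]
So $\nabla_j\cB_{22}=O(1)$ and $\nabla_j\cB_{11}=\nabla_jH+O(1)$. By \eqref{cod}, $\nabla_1\cB_{12}=\nabla_2H+O(1)$. It follows that
\[
|\nabla\cB|^2\ge|\nabla H|^2+2(\nabla_2H)^2-C|\nabla H|,\qquad
H^{-1}\langle\cB^*\nabla H,\nabla H\rangle\le C\Lambda^2+(\nabla_2H)^2 .
\]
Together with \eqref{boxu}, \eqref{boxH} and $\Lambda\le H$, this yields
\[
0\ge\Box(\log H+\Lambda u)=\frac{\Box H}H-\frac{\langle\cB^*\nabla H,\nabla H\rangle}{H^2}+\Lambda\Box u\ge\bigl(\tfrac12a^2\Lambda-C\bigr)H .
\]
This is impossible once $\Lambda$ is fixed large enough. So $H<\Lambda$ at the maximum point, and $H\le\Lambda e^{\Lambda\max u}$ everywhere.
\end{proof}

\subsubsection{\textbf{The linearised equation}}
At a solution, $\curl e_i=\cA e_i-(\tr\cA)e_i$. So the variation $\dot e_i=\xi\times e_i$ changes $\cE$ by
\[
\cE'\xi=\curl\xi+(\tr\cA)\xi-\cA\xi .
\]
Let $\xi=vK+V$ be invariant under $K$, with $V$ horizontal, and put $\mathcal Dv=\nabla v+avT$. The horizontal and vertical parts of $\cE'\xi$ are
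\begin{equation}\label{lin}
\cB^*V-\tJ\mathcal Dv\qquad\text{and}\qquad\rot V-a\langle\tJ T,V\rangle+(\tr\cB-2ac)v,
\end{equation}
where $\rot V=-\dv\tJ V$. Thus $\cE'\xi=0$ if and only if $V=\tJ\cB^{-1}\mathcal Dv$ and
\[
\cL v:=\dv(\cB^{-1}\mathcal Dv)-a\langle T,\cB^{-1}\mathcal Dv\rangle+(\tr\cB-2ac)v=0 .
\]
The operator $\cL$ on $S$ is elliptic and formally self-adjoint.

The Killing field $\partial_\theta$ commutes with $K$ and is invariant under $\sigma_2$. Define $\xi_0$ by $[\partial_\theta,e_i]=\xi_0\times e_i$, and put $v_0=\langle\xi_0,K\rangle$. Then $\cE'\xi_0=0$, so $\cL v_0=0$. Also $v_0$ is odd under $\sigma_2$, so it vanishes on the equator $s=\frac\pi4$. We call the solution \emph{monotone} if $v_0$ has no zero in the open hemisphere $S_+=\{s<\frac\pi4\}$. For $e^0$, formula \eqref{e0} gives $\xi_0=\pm(d+1)n$ and $v_0=\mp(d+1)\cos2s$. So $e^0$ is monotone.

\begin{lemma}\label{open}
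Suppose that one metric in a path of admissible metrics has a monotone solution $e$. Then all nearby metrics in the path have monotone solutions close to $e$.
\end{lemma}
\begin{proof}
Let $\mathcal X$ be the space of $\Gamma$-invariant vector fields of class $C^{2,1/2}$. Let $\mathcal Y$ be the Banach space of $\Gamma$-invariant vector fields $E$ such that both $E$ and $\dv E$ are of class $C^{1,1/2}$. Neither space depends on the metric. Given $\xi\in\mathcal X$ and a nearby metric, rotate $e$ by $\exp(\xi\times\cdot)$ and then apply the positive symmetric endomorphism which makes the frame orthonormal for the new metric. The resulting frame satisfies \eqref{equiv}. The right-hand side of \eqref{divE} contains only first derivatives of the frame. Hence $\cE$ defines a smooth map $\mathcal X\to\mathcal Y$ which, together with its derivative, depends continuously on the metric. We claim that $\cE':\mathcal X\to\mathcal Y$ is bijective.

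For $\xi\in\mathcal X$, the function $v$ is odd under $\sigma_1$ and $\sigma_2$. So it vanishes on the equator and at the poles. Suppose that $\cL v=0$. The function $v_0$ is a Dirichlet eigenfunction on $S_+$ without zeros, so $0$ is the principal Dirichlet eigenvalue, and it is simple. Thus $v$ is a multiple of $v_0$ on $S_+$. Since it vanishes at the pole, $v=0$. Hence $\cE'$ is injective. By the Fredholm alternative, $\cL$ is also invertible on functions with these symmetries.

Now let $E\in\mathcal Y$. We solve the horizontal part of $\cE'\xi=E$ for $V$. The vertical part then prescribes $\cL v$ as a $C^{0,1/2}$ function with the right symmetries. We obtain $v\in C^{2,1/2}$ and $V\in C^{1,1/2}$. By \eqref{lin}, both $\rot V$ and $\dv(\cB^*V)=\dv E+a\dv(v\tJ T)$ are of class $C^{1,1/2}$. As $\cB^*$ is definite, this is an elliptic system for $V$. So $V\in C^{2,1/2}$, which proves the claim.

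The implicit function theorem now gives solutions for nearby metrics. Their functions $v_0$ vary continuously in $C^1$ and vanish on the equator. For $e$, the normal derivative of $v_0$ along the equator has no zero, by Hopf's lemma. So the nearby solutions are monotone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
By Lemma \ref{admissible}, we can join $g_0$ to the round metric by a path of admissible metrics. Consider the set of parameters for which there is a monotone solution homotopic to $e^0$. It is non-empty by Lemma \ref{explicit} and open by Lemma \ref{open}.

To see that it is closed, take a convergent sequence of such parameters. By Lemma \ref{estimate}, a subsequence of the solutions converges smoothly to a solution homotopic to $e^0$. Its function $v_0$ does not change sign on $S_+$. By the strong maximum principle, either the solution is monotone or $v_0\equiv0$.

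Suppose that $v_0\equiv0$. Then $\xi_0=0$ by \eqref{lin}. So the field $Y=\frac12\partial_t+\partial_\theta$ satisfies $[Y,e_i]=d\cdot(e_1\times e_i)$. But $Y$ generates the rotations $(z,w)\mapsto(z,e^{ir}w)$. At a point with $w=0$, the map $[Y,\cdot]$ is therefore an endomorphism of the tangent space with eigenvalues $0,\pm i$. This contradicts $d\ge2$.

Hence the round metric has a solution homotopic to $e^0$. By Lemma \ref{explicit} and \eqref{frameq}, it gives the required graph.
\end{proof}

\section{Conclusion}\label{conclusion}
Proposition \ref{construction} and Theorems \ref{lewy}, \ref{local} and \ref{global} combine to give the following classification.

\begin{theorem}\label{main}
Let $f=(p,q):M\to\nks$ be a Lagrangian immersion of a connected manifold, with $p$ not constant. The following are equivalent.
\begin{enumerate}
\item The Jacobian of $p$ has a zero near which it does not change sign.
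\item The map $p$ has nowhere maximal rank.
\item Near every point, $f$ is the map $(z,q)\mapsto(\varphi(z),q)$ on an open subset of
\[
L(\varphi,\gamma)=\{(z,q):q\,\varphi(z)^{-1}N(z)\,q^{-1}=\gamma(z)\},
\]
for a branched minimal immersion $\varphi$ and a meromorphic map $\gamma$.
\end{enumerate}
If these conditions hold and $M$ is complete, then $M$ or a double cover of $M$ is a covering space of $L(\varphi,\gamma)$ for one regular minimal pair, and $f$ is induced by $F$. Conversely, every regular minimal pair defines a Lagrangian immersion of $L(\varphi,\gamma)$.
\end{theorem}

For compact submanifolds we obtain the following.

\begin{theorem}
Let $f=(p,q):M\to\nks$ be a Lagrangian immersion of a closed connected manifold such that the Jacobian of $p$ does not change sign. Then exactly one of the following holds.
\begin{enumerate}
\item $f$ is a diffeomorphism onto a fibre $\{p_0\}\times\Sp^3$.
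\item Up to a double cover, $f$ is a finite covering of $L(\varphi,\gamma)$ followed by $F$, for a regular minimal pair on a compact Riemann surface.
\item $f$ is a diffeomorphism onto the graph of a map $\Sp^3\to\Sp^3$.
\end{enumerate}
In case (2), every circle bundle of Euler number at least $2$ over a closed oriented surface of any genus occurs as an embedded submanifold. In case (3), there are graphs with $|\deg q|=d^2$ for every $d\ge2$, and these have no constant angle function.
\end{theorem}
\begin{proof}
If $\cJ$ has no zero, then $p$ is a covering of $\Sp^3$, hence a diffeomorphism. If $p$ is constant, the same applies to $q$. In the remaining case we use Theorem \ref{main}.

By \cite{Law}, $\Sp^3$ contains a closed embedded minimal surface $\varphi:\Sigma\to\Sp^3$ of every genus $k$. A compact Riemann surface of genus $k$ has a meromorphic function $\gamma$ with $m$ poles for every $m\ge k+1$. For such a pair, $F$ is an embedding. The bundle $L(\varphi,\gamma)$ is the bundle of isomorphisms between the pull-backs of the Hopf bundle by $\nu$ and by $\gamma$. Since $\nu^*T\Sp^2\cong T\Sigma$, we have $\deg\nu=1-k$, while $\deg\gamma=-m$. So the Euler number is $\pm(1-k+m)$, and its absolute value takes every integer value from $2$ on.

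The graphs are those of Theorem \ref{graphs}. By \cite{BMVV2}, a Lagrangian immersion with a constant angle function has an angle function equal to $\frac\pi3$, $\frac{2\pi}3$ or $0$. Then $p$, $q$ or $qp^{-1}$, respectively, has nowhere maximal rank. For our graphs these maps have degrees $1$, $\pm d^2$ and $\pm d^2-1$, none of which is zero.
\end{proof}

\begin{remark}
The sign condition in Theorem \ref{main}(1) cannot be omitted. By \eqref{lag}, exchanging the two factors in a graph of Theorem \ref{graphs} gives a Lagrangian sphere. Its first component has degree $\pm d^2$, so it has both critical points and points of maximal rank.
\end{remark}

\end{document}
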